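\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\im}{im}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\CCn}{\mathfrak{C}_{n}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}
\title{Conjugating $V_n$ one prefix replacement at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Donoven and Olukoya which identify the conjugates of the generalised Thompson group $V_n$ by a synchronizing transducer and by its inverse. The proof rests on one cancellation identity for the states of the inverse transducer. It needs neither a generating set for $V_n$ nor a case analysis, and it extends the theorem on subgroups to transducers which are not synchronizing.
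\end{abstract}

\section{Introduction}

The groups $G_{n,r}$ of Higman \cite{Higman} act on Cantor spaces by replacing finite prefixes of infinite words. By \cite{BCMNO}, their automorphisms are the conjugations by those rational homeomorphisms, in the sense of \cite{GNS}, which come from a synchronizing transducer with a synchronizing inverse. A synchronizing transducer whose inverse fails to synchronize is called \emph{one-way synchronizing}. Such a transducer conjugates $V_n=G_{n,1}$ to a subgroup of $V_n$, and its inverse conjugates $V_n$ to an overgroup. Donoven and Olukoya \cite{DO} identified both groups, and this paper gives a short proof of their results.

We take the subgroups first, leaving full definitions to later sections. A finite automaton $A$ over the alphabet $X_n=\{0,\ldots,n-1\}$ sorts finite words according to the state they lead to. After states with identical transitions have been merged for as long as possible, this gives an equivalence relation $\sim_A$. The group $V_{\sim_A}$ consists of the elements of $V_n$ which replace prefixes only by equivalent prefixes.

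\begin{theorem}[{\cite[Theorem 1.1]{DO}}]\label{thm:sub}
Let $T_{q_0}$ be an invertible synchronizing transducer with inverse $S_{(\epsilon,q_0)}$, and let $A$ be the underlying automaton of $S_{(\epsilon,q_0)}$. Then $V_n^{T_{q_0}}=V_{\sim_A}$.
\end{theorem}

For the overgroups, one allows a state of the product $TS$ to act on the suffix once a prefix has been replaced. The homeomorphisms of this form generate a group $\cH(TS)$. When $T$ is synchronous, the states of $TS$ generate a self-similar group $\cG(TS)$, and one also has the Nekrashevych group $V_n(\cG(TS))$ of \cite{Nek}.

\begin{theorem}[{\cite[Theorem 1.2]{DO}}]\label{thm:over}
Let $T_{q_0}$ be an invertible synchronizing transducer with inverse $S_{(\epsilon,q_0)}$. Then the group $V_n^{T_{q_0}^{-1}}$ equals $\cH(TS)$, and for synchronous $T$ it also equals $V_n(\cG(TS))$.
\end{theorem}

In both theorems $S$ may or may not be synchronizing, and $T$ need not be minimal or equal to its core. Our argument also shows what becomes of Theorem~\ref{thm:sub} without synchronization.

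\begin{theorem}\label{thm:general}
Let $T_{q_0}$ be any invertible transducer, with inverse $S_{(\epsilon,q_0)}$, and let $B$ and $A$ be their respective underlying automata. Then $(V_{\sim_B})^{T_{q_0}}=V_{\sim_A}$.
\end{theorem}

The only earlier proof of Theorem~\ref{thm:sub} that we know is the one in \cite{DO}. Its difficult part is the inclusion $V_n^{T_{q_0}}\le V_{\sim_A}$ for asynchronous $T$. There it is first shown that $V_n^{T_{q_0}}\le V_n$, and a generation theorem reduces the problem to elements which swap two cones. Every cone on which a conjugated swap replaces a prefix is then examined. Such a cone may meet the images of both swapped cones, and this leads to several pages of cases and subcases. We use instead that membership of $V_{\sim_A}$ can be tested on arbitrarily small cones. We may therefore conjugate a single prefix replacement and look only at cones inside the domain of the conjugate, where Lemma~\ref{lem:cancel} gives the answer at once. Theorem~\ref{thm:over} follows from the same local statement.

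Several ingredients have appeared before. The computation in Lemma~\ref{lem:cancel} occurs as a step within the case analysis of \cite{DO}; our point is that it can replace that analysis. The second halves of the proofs of Propositions~\ref{prop:local} and~\ref{prop:over} are shortened forms of arguments in \cite{DO}. The description of merged states in Lemma~\ref{lem:local} is from \cite{BCMNO}. For $n=2$ the relations $\sim_A$ are type systems in the sense of \cite{BBQS}, where the rest of Lemma~\ref{lem:local} is essentially proved, and \cite{Matui} interprets type systems locally, as open subgroupoids. In \cite{Golan}, automata are constructed for conjugates of closed subgroups of $F_n$ by transducers, and Theorem~\ref{thm:general} is a statement of the same kind for $V_n$. We prove everything we use, apart from the fact from \cite{GNS}, presupposed by the statements above, that $S$ is finite and induces the inverse map.

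Section~\ref{sec:prelim} fixes notation, constructs the inverse transducer and proves the cancellation identity. Theorems~\ref{thm:sub} and~\ref{thm:general} are proved in Section~\ref{sec:sub}, and Theorem~\ref{thm:over} in Section~\ref{sec:over}. Section~\ref{sec:open} records a question.

\section{Preliminaries}\label{sec:prelim}

Fix $n\ge2$. We write $X_n^*$, $X_n^+$ and $X_n^k$ for the sets of finite words, non-empty finite words and words of length $k$ over $X_n$, and $\epsilon$ for the empty word. If $u$ is a prefix of $w$, then $w-u$ is what remains of $w$ when $u$ is deleted. Cantor space $\CCn=X_n^\omega$ has as a basis the \emph{cones} $[\alpha]=\alpha\CCn$, $\alpha\in X_n^*$, any two of which are nested or disjoint. Its homeomorphism group is $H(\CCn)$. Maps act on the right, and $g^h=h^{-1}gh$.

A \emph{partial homeomorphism} is a homeomorphism between open subsets of $\CCn$. Such maps are composed wherever the composite is defined. The basic examples are the \emph{prefix replacements}
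\[
\tau_{\alpha,\beta}\colon[\alpha]\to[\beta],\qquad \alpha\chi\mapsto\beta\chi\qquad(\alpha,\beta\in X_n^*).
\]
The group $V_n$ consists of the elements of $H(\CCn)$ which are unions of finitely many prefix replacements.

An \emph{automaton} $A=\gen{X_n,Q,\pi,q_0}$ has a finite set of states $Q$, a transition function $\pi\colon X_n\times Q\to Q$ and a start state $q_0$. A \emph{transducer} $T=\gen{X_n,Q,\pi,\lambda}$ has states and transitions as above, together with an output function $\lambda\colon X_n\times Q\to X_n^*$. Choosing a start state and dropping $\lambda$ gives its \emph{underlying automaton}. We extend $\pi$ and $\lambda$ to finite words by reading one letter at a time and concatenating the outputs. Writing $(\chi)T_p$ for the output produced from the state $p$ on an infinite word $\chi$, we have
\begin{equation}\label{eq:run}
(a\chi)T_p=\lambda(a,p)\,(\chi)T_{\pi(a,p)}\qquad(a\in X_n^*,\ \chi\in\CCn).
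\end{equation}
The transducer is \emph{synchronous} if each input letter produces exactly one output letter. It is \emph{synchronizing} if there is a $k$, called a \emph{level}, such that $\pi(\gamma,q)$ is independent of $q$ for every $\gamma\in X_n^k$.

We call $T_{q_0}$ \emph{invertible} if it is a homeomorphism of $\CCn$ and every state can be reached from $q_0$. \emph{From now on $T_{q_0}$ is invertible, and $h$ denotes the homeomorphism $T_{q_0}$.} If $q=\pi(a,q_0)$ and $u=\lambda(a,q_0)$, then \eqref{eq:run} says that
\begin{equation}\label{eq:state}
T_q=\tau_{\epsilon,a}\,h\,\tau_{u,\epsilon}.
\end{equation}
In particular each $T_q$ is injective, and its image $\im(q)$ is open.

We now recall how $T$ is inverted. Call a pair $(w,q)\in X_n^*\times Q$ \emph{admissible} if $[w]\subseteq\im(q)$. For such a pair, let $c=\cL_q(w)$ be the longest common prefix of the preimage $([w])T_q^{-1}$, and put
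\[
\cR_q(w)=\big(w-\lambda(c,q),\ \pi(c,q)\big).
\]
Since $[w]\subseteq([c])T_q=\lambda(c,q)\im(\pi(c,q))$, this pair is defined and admissible. Informally, $c$ is the input that can be deduced from the output $w$, and $\cR_q(w)$ records the output not yet accounted for together with the state that $T$ has reached.

\begin{lemma}[Cancellation]\label{lem:cancel}
Suppose that $\pi(a,p)=q$, that $\lambda(a,p)=u$ and that $[w]\subseteq\im(q)$. Then $(uw,p)$ is admissible, and
\[
\cL_p(uw)=a\,\cL_q(w),\qquad \cR_p(uw)=\cR_q(w).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:run}, $T_p$ maps the set $a\big(([w])T_q^{-1}\big)$ onto $[uw]$. As $T_p$ is injective, this set is the whole preimage of $[uw]$. Hence $\cL_p(uw)=ac$, where $c=\cL_q(w)$. The second equality follows because $\lambda(ac,p)=u\lambda(c,q)$ and $\pi(ac,p)=\pi(c,q)$.
\end{proof}

The \emph{inverse} of $T_{q_0}$ is the transducer $S=\gen{X_n,Q',\pi',\lambda'}$ given by
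\[
\lambda'(x,(w,q))=\cL_q(wx),\qquad \pi'(x,(w,q))=\cR_q(wx)\qquad(x\in X_n),
\]
where $Q'$ is the set of admissible pairs that can be reached from the start state $s_0=(\epsilon,q_0)$. This is the inversion algorithm of \cite{GNS}, where it is shown that $Q'$ is finite and $S_{s_0}=h^{-1}$. For every $\alpha\in X_n^*$ we have
\begin{equation}\label{eq:inverse}
\lambda'(\alpha,s_0)=\cL_{q_0}(\alpha),\qquad \pi'(\alpha,s_0)=\cR_{q_0}(\alpha).
\end{equation}
Indeed, this is clear for $\alpha=\epsilon$, and if $\cR_{q_0}(\alpha)=(w,q)$ then Lemma~\ref{lem:cancel}, applied to $p=q_0$, $a=\cL_{q_0}(\alpha)$ and the word $wx$, carries it from $\alpha$ to $\alpha x$.

\section{Subgroups of \texorpdfstring{$V_n$}{Vn} arising as conjugates of \texorpdfstring{$V_n$}{Vn}}\label{sec:sub}

Let $A$ be any automaton. Write $\alpha\equiv_A\beta$ if the words $\alpha$ and $\beta$ lead from the start state to the same state. The \emph{collapsing procedure} sets $A_0=A$ and forms $A_{m+1}$ from $A_m$ by merging any two states whose transitions agree on every letter. The sequence stabilises, and $\alpha\sim_A\beta$ means that $\alpha\equiv_{A_m}\beta$ for some, and hence all sufficiently large, $m$. An element of $V_n$ \emph{preserves} $\sim_A$ if $\alpha\sim_A\beta$ whenever the element extends $\tau_{\alpha,\beta}$ with $\alpha,\beta\in X_n^+$. The group $V_{\sim_A}$ is generated by these elements.

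We replace this definition by a local one. Let $\cP$ be the set of partial homeomorphisms which agree, near each point of their domain, with some $\tau_{\alpha,\beta}$. Let $\cP_A\subseteq\cP$ be the set of those for which the words can always be chosen with $\alpha\equiv_A\beta$. For a transducer with a start state we use the same notation as for its underlying automaton.

The words can be \emph{lengthened} at will. If $f$ agrees with $\tau_{\alpha,\beta}$ near $\alpha\chi$, then it agrees there with $\tau_{\alpha\gamma,\beta\gamma}$ for every prefix $\gamma$ of $\chi$, and for long $\gamma$ it does so on the whole of $[\alpha\gamma]$. Moreover $\alpha\equiv_A\beta$ implies $\alpha\gamma\equiv_A\beta\gamma$. Compactness now gives $V_n=\cP\cap H(\CCn)$. The sets $\cP$ and $\cP_A$ are closed under inverses, and also under products, since after lengthening a product has the local form $\tau_{\alpha,\beta}\tau_{\beta,\delta}=\tau_{\alpha,\delta}$.

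\begin{lemma}\label{lem:local}
For every automaton $A$ we have $V_{\sim_A}=\cP_A\cap H(\CCn)$.
\end{lemma}
\begin{proof}
By construction, $\alpha\equiv_{A_{m+1}}\beta$ if and only if $\alpha x\equiv_{A_m}\beta x$ for every letter $x$. Hence
\begin{align*}
\alpha\sim_A\beta
&\iff\text{for some $m$, we have $\alpha\gamma\equiv_A\beta\gamma$ for all $\gamma\in X_n^m$}\\
&\iff\text{every $\chi\in\CCn$ has a prefix $\gamma$ with $\alpha\gamma\equiv_A\beta\gamma$}\\
&\iff\tau_{\alpha,\beta}\in\cP_A.
\end{align*}
The first equivalence holds by induction on $m$, and the second by compactness. The third holds by lengthening, since the prefix replacements which $\tau_{\alpha,\beta}$ extends are exactly the $\tau_{\alpha\gamma,\beta\gamma}$. So the elements of $V_n$ which preserve $\sim_A$ are those lying in $\cP_A$, and these already form a group.
\end{proof}

The next proposition is the main step. It does not require $T$ to be synchronizing.

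\begin{proposition}\label{prop:local}
We have $h^{-1}\cP_T\,h=\cP_S$.
\end{proposition}
\begin{proof}
Membership of $\cP_T$ and $\cP_S$ is a local condition and $h$ is a homeomorphism, so it is enough to conjugate single prefix replacements.

Suppose that $a$ and $b$ lead $T$ from $q_0$ to the same state $q$, with outputs $u$ and $v$. By \eqref{eq:run}, $h^{-1}\tau_{a,b}\,h$ is the map
\[
u\,(\chi)T_q\longmapsto v\,(\chi)T_q\qquad(\chi\in\CCn).
\]
As $\im(q)$ is open, this map is the union of the $\tau_{uw,vw}$ with $[w]\subseteq\im(q)$. For each such $w$, \eqref{eq:inverse} and Lemma~\ref{lem:cancel} give
\[
\pi'(uw,s_0)=\cR_q(w)=\pi'(vw,s_0).
\]
Thus $h^{-1}\tau_{a,b}\,h\in\cP_S$.

Conversely, suppose that $\alpha$ and $\beta$ lead $S$ from $s_0$ to the same state $s$, with outputs $a$ and $b$. By \eqref{eq:run} for $S$, the conjugate $h\,\tau_{\alpha,\beta}\,h^{-1}$ is the map
\[
a\,(\chi)S_s\longmapsto b\,(\chi)S_s\qquad(\chi\in\CCn),
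\]
which is the restriction of $\tau_{a,b}$ to the open set $([\alpha])h^{-1}$. By \eqref{eq:inverse}, both $\pi(a,q_0)$ and $\pi(b,q_0)$ equal the second coordinate of $s$. Thus $h\,\tau_{\alpha,\beta}\,h^{-1}\in\cP_T$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:sub} and~\ref{thm:general}]
Intersecting both sides of Proposition~\ref{prop:local} with $H(\CCn)$ and applying Lemma~\ref{lem:local} gives Theorem~\ref{thm:general}. If $T$ is synchronizing at level $k$, then $a\gamma\equiv_Tb\gamma$ for all $a,b\in X_n^*$ and $\gamma\in X_n^k$. Lengthening by $k$ letters shows that $\cP_T=\cP$, and so
\begin{equation}\label{eq:sync}
h^{-1}\cP\,h=\cP_S.
\end{equation}
Intersecting with $H(\CCn)$ now gives Theorem~\ref{thm:sub}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:sub} is unchanged if $S$ is replaced by the transducer $M$ obtained by merging the states of $S$ which induce the same map. Indeed $\cP_S\subseteq\cP_M$, while the last displayed formula in the proof of Proposition~\ref{prop:local} still holds when $\alpha\equiv_M\beta$, and gives $\cP_M\subseteq h^{-1}\cP h=\cP_S$.
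\end{remark}

\begin{example}\label{ex:difference}
Let $Q=X_n$ and $q_0=0$, and put $\pi(x,q)=x$ and $\lambda(x,q)=x-q$, with arithmetic modulo $n$. Then $T$ takes successive differences and is synchronizing at level $1$. Its inverse takes partial sums, and its state records the sum of the letters read so far. Every letter permutes the states of $S$, so the collapsing procedure merges nothing. Hence $V_n^h$ consists of the elements of $V_n$ which preserve the digit sums of prefixes modulo $n$. The case $n=2$ is an example in \cite{DO}.
\end{example}

\section{Overgroups of \texorpdfstring{$V_n$}{Vn} arising as conjugates of \texorpdfstring{$V_n$}{Vn}}\label{sec:over}

In this section $T$ is synchronizing. The product transducer $TS$ has state set $Q\times Q'$, and its state $(t,s)$ induces the map $T_tS_s$. Both parts of Theorem~\ref{thm:over} come from the following description of $V_n^{h^{-1}}=hV_nh^{-1}$.

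\begin{proposition}\label{prop:over}
An element $f\in H(\CCn)$ lies in $hV_nh^{-1}$ if and only if there are a partition of $\CCn$ into cones $[\eta_1],\ldots,[\eta_l]$, words $\rho_i\in X_n^*$ and states $(t_i,s_i)$ of $TS$ such that
\begin{equation}\label{eq:completion}
(\eta_i\chi)f=\rho_i\,(\chi)T_{t_i}S_{s_i}\qquad(1\le i\le l,\ \chi\in\CCn).
\end{equation}
\end{proposition}
\begin{proof}
Put $\cW=h\cP h^{-1}$. Like $\cP$, this set is closed under products and membership of it is a local condition. It contains $\cP$, by \eqref{eq:sync}. Applying \eqref{eq:state} to $T$ and to $S$, we find for every state $(t,s)$ that
\[
T_tS_s\in(\cP h\cP)(\cP h^{-1}\cP)=\cP\,\cW\,\cP\subseteq\cW.
\]
If $f$ satisfies \eqref{eq:completion}, then it is the union of the maps $\tau_{\eta_i,\epsilon}T_{t_i}S_{s_i}\tau_{\epsilon,\rho_i}\in\cW$. Therefore $f\in\cW\cap H(\CCn)=hV_nh^{-1}$.

Conversely, let $f=hgh^{-1}$ with $g\in V_n$. Every point of $\CCn$ has a prefix $\eta$ whose output $\alpha=\lambda(\eta,q_0)$ is so long that $g$ extends some $\tau_{\alpha,\beta}$. With $t=\pi(\eta,q_0)$ and $s=\pi'(\beta,s_0)$, we have
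\[
(\eta\chi)f=\big(\beta\,(\chi)T_t\big)h^{-1}=\lambda'(\beta,s_0)\,(\chi)T_tS_s\qquad(\chi\in\CCn).
\]
Finitely many of these cones $[\eta]$ cover $\CCn$, and the maximal ones among them form the required partition.
\end{proof}

\subsection{Synchronous case}

Suppose that $T$ is synchronous. Each map $\lambda(\cdot,q_0)\colon X_n^m\to X_n^m$ is onto, hence bijective, so $h$ permutes the cones of each depth. It follows that all the maps $T_t$ and $S_s$ lie in $H(\CCn)$. Let $\cG(TS)$ be the group generated by the products $T_tS_s$. For $g\in\cG(TS)$ and $\alpha\in X_n^*$, let $[\alpha]_g$ send $\alpha\chi$ to $\alpha\,(\chi)g$ and fix every point outside $[\alpha]$. The group $V_n(\cG(TS))$ is generated by $V_n$ and all the maps $[\alpha]_g$.

\begin{proof}[Proof that $hV_nh^{-1}=V_n(\cG(TS))$]
Since $g\mapsto[\alpha]_g$ is a homomorphism, $V_n(\cG(TS))$ is generated by $V_n$ and the maps $[\alpha]_{T_tS_s}$. As $T_{q_0}S_{s_0}$ is the identity, these generators all have the form \eqref{eq:completion}, so they lie in $hV_nh^{-1}$.

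Conversely, write $f\in hV_nh^{-1}$ in the form \eqref{eq:completion}. Each $g_i=T_{t_i}S_{s_i}$ is onto, so the cones $[\rho_i]=([\eta_i])f$ partition $\CCn$. The union $v$ of the maps $\tau_{\eta_i,\rho_i}$ therefore lies in $V_n$, and $f=[\eta_1]_{g_1}\cdots[\eta_l]_{g_l}\,v$.
\end{proof}

\begin{example}
For the transducer of Example~\ref{ex:difference}, the map $T_pS_{(\epsilon,q)}$ adds $q-p$ to every letter. So $\cG(TS)$ is cyclic of order $n$, and its Nekrashevych group is conjugate to $V_n$. This recovers one of the isomorphisms of \cite{BDJ}.
\end{example}

\subsection{General case}

Now let $T$ be synchronous or asynchronous. A \emph{completion} of $TS$ is a homeomorphism of $\CCn$ of the form \eqref{eq:completion}. (In the terminology of \cite{DO}, the words $\rho_i$ and states $(t_i,s_i)$ are required to form a viable combination. This means that the sets $\rho_i\im(t_i,s_i)$ partition $\CCn$, which is exactly the condition for \eqref{eq:completion} to define a homeomorphism.) The group $\cH(TS)$ is generated by the completions.

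\begin{proof}[Proof that $hV_nh^{-1}=\cH(TS)$]
By Proposition~\ref{prop:over}, the set of completions of $TS$ is itself the group $hV_nh^{-1}$. This finishes the proof of Theorem~\ref{thm:over}.
\end{proof}

\section{An Open Problem}\label{sec:open}

It is asked in \cite{DO} when two groups $V_{\sim_A}$ and $V_{\sim_B}$ are isomorphic. Theorem~\ref{thm:general} gives a sufficient condition for them to be conjugate, and we do not know whether that condition is necessary.

\begin{enumerate}[label=\textbf{Q\arabic*.}]
\item Let $A$ and $B$ be automata for which $V_{\sim_A}$ and $V_{\sim_B}$ are conjugate in $H(\CCn)$. Must there be an invertible transducer $T$, with inverse $S$, such that ${\sim_T}={\sim_B}$ and ${\sim_S}={\sim_A}$?
\end{enumerate}

\end{document}
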